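# The Phong–Sesum–Sturm theorem by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Phong, Sesum and Sturm on multiplier ideal sheaves and the Kähler–Ricci flow. It uses neither Perelman's estimates nor Kołodziej's estimate. Both are replaced by one explicit subsolution, which shows that the flow doubles the integrability exponent $r$ of $e^{-\phi}$ in time $\log\frac r{r-1}$. The required part of the Demailly–Kollár semicontinuity theorem is proved directly. The argument needs the integral hypothesis only along a sequence of times.

## 1. Introduction

Let $X$ be a Fano manifold of dimension $n$, with Kähler form $\omega_0=\frac i{2\pi}\hat g_{j\bar k}\,dz^j\wedge d\bar z^k\in c_1(X)$. Write $dd^c=\frac i{2\pi}\partial\bar\partial$, $V=\int_X\omega_0^n$, and
$$\omega_v=\omega_0+dd^cv,\qquad \mathcal H=\{v\in C^\infty(X):\omega_v>0\},\qquad \mathrm{MA}(v)=\omega_v^n/V .$$
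Define $\hat f$ by $\mathrm{Ric}\,\omega_0-\omega_0=dd^c\hat f$, normalized so that $\mu=e^{\hat f}\mathrm{MA}(0)$ has mass one. We write $\|\cdot\|_r$ for the $L^r(\mu)$ norm.

The Kähler–Ricci flow $\dot g=g-\mathrm{Ric}(g)$ starting at $\hat g$ exists for all time [C]. It is given by $g_{j\bar k}=\hat g_{j\bar k}+\phi_{j\bar k}$, where $\phi_t\in\mathcal H$ solves
$$\dot\phi=\log\frac{\mathrm{MA}(\phi)}{\mu}+\phi. \tag{1}$$
Adding $ce^t$ to $\phi$ preserves (1) and does not change $g$. Following [CT, PSS], we take as initial value the constant
$$c_0=\int_0^\infty e^{-t}Y(t)\,dt+\int_X\hat f\,\mathrm{MA}(0),\qquad Y(t)=\int_X|\partial\dot\phi|_g^2\,\mathrm{MA}(\phi). \tag{2}$$
We check in §2 that $c_0$ is finite. Let $\mathcal J(p\psi)$ denote the sheaf of holomorphic germs $f$ with $|f|^2e^{-p\psi}$ locally integrable.

**Theorem.** *Let $\phi$ solve (1) with initial value (2).*

*(i) Suppose that $\liminf_{t\to\infty}\int_Xe^{-p\phi_t}\omega_0^n<\infty$ for some $p>1$. Then $g(t_i)$ converges in $C^\infty$ to a Kähler–Einstein metric for some sequence $t_i\to\infty$. If $X$ has no nonzero holomorphic vector field, then $\phi_t$ and $g(t)$ converge in $C^\infty$ as $t\to\infty$.*

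*(ii) Suppose that $X$ has no Kähler–Einstein metric. The potentials $\psi_t=\phi_t-\max\phi_t$ have $L^1$ limit points as $t\to\infty$. For every such limit point $\psi$ and every $p>1$, the sheaf $\mathcal J(p\psi)$ is coherent, differs from $0$ and $\mathcal O_X$, and satisfies*
$$H^k\big(X,K_X^{-[p]}\otimes\mathcal J(p\psi)\big)=0\qquad(k\ge1).$$
*If $\hat g$ is invariant under a compact group $G$ of automorphisms, then so are $\mathcal J(p\psi)$ and its subscheme.*

This contains Theorem 1 of [PSS], which assumes a bound for all $t$ in (i) and produces one $\psi$ for each $p$ in (ii). The additive normalization in (ii) is left implicit in [PSS]. We show in §7 that it cannot be omitted.

### Previous proofs

The proof in [PSS] rests on Perelman's bounds for the Ricci potential [SeT], Kołodziej's $L^\infty$ estimate [Ko], and the Demailly–Kollár semicontinuity theorem [DK]. Its convergence argument also quotes theorems of Bando–Mabuchi, Phong–Sturm and Cheng–Li.

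Rubinstein [R] replaced Kołodziej's estimate by the uniform Sobolev inequality of Ye and Zhang, and extended (ii) to $p>n/(n+1)$. On Kähler–Einstein manifolds, Jian and Shi [JS] obtained the $C^0$ estimate from an auxiliary equation and the Alexandrov–Bakelman–Pucci (ABP) principle. Both papers use Perelman's estimates, of which [JST] gives another proof.

Recently Klemyatin [Kl] proved convergence results without assuming Perelman's estimates. For a differently normalized potential, he derives a lower bound from $\sup_t\int e^{-p\phi_t}$ with $p>2$, using ABP. He then recovers Perelman's bounds for bounded solutions through a gradient estimate and a diameter theorem.

### What is new

The main new step is Proposition 1: for every $q>1$, the $L^q$ norm of $e^{-\phi}$ at one time bounds its supremum a fixed time later. The proof needs no information about $\dot\phi$ or the geometry of $g(t)$. Once $\phi$ is bounded, the maximum principle bounds $\dot\phi$, and one monotone quantity gives convergence. Thus we use no $\mathcal W$-entropy, noncollapsing, diameter or Sobolev bound along the flow, and no capacities or ABP estimate.

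Our subsolution modifies one of Guedj and Zeriahi [GZ, §2], who bound its auxiliary potential by Kołodziej's theorem. We instead multiply that potential by a small constant and iterate, so it never has to be bounded. Auxiliary Monge–Ampère equations are used in a related way in [CC, GPT, GL].

### Results assumed

Besides long-time existence and standard linear PDE theory, we use four classical facts.

**(A)** (Yau [Y].) Every smooth positive volume form of mass one equals $\mathrm{MA}(v)$ for some $v\in\mathcal H$ with $\max v=0$. We use only existence.

**(B)** (Hörmander [H, §4.4], Tian [T].) The set $\{v\in\mathcal H:\max v=0\}$ is relatively compact in $L^1$, and its limit points are $\omega_0$-plurisubharmonic. There are $\alpha\in(0,1]$ and $C_\alpha$ with $\int e^{-\alpha v}d\mu\le C_\alpha$ on this set.

**(C)** (Hörmander; see [D, Ch. 5].) Let $\Phi$ be smooth and strictly plurisubharmonic on a ball $B\subset\mathbb C^n$, and let $\eta$ be a $\bar\partial$-closed $(0,1)$-form. Then $\bar\partial\xi=\eta$ has a solution with $\int_B|\xi|^2e^{-\Phi}\le\int_B|\eta|^2_{i\partial\bar\partial\Phi}\,e^{-\Phi}$, whenever the right side is finite.

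**(D)** (Nadel [N]; see [D, Ch. 5].) Suppose a singular Hermitian metric on a line bundle $L$ over $X$ has curvature at least $\varepsilon\omega_0$, with $\varepsilon>0$. Then its multiplier ideal $\mathcal J$ is nonzero and coherent, and $H^k(X,K_X\otimes L\otimes\mathcal J)=0$ for $k\ge1$.

Part (i) uses only (A) and (B). Constants $C$ and $c>0$ may change from line to line and never depend on time.

## 2. The normalization

Put $u=\dot\phi$, $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and $\Box=\partial_t-\Delta$. Differentiating (1) gives $\Box u=u$.

A path in $\mathcal H$ is a *subsolution* if it satisfies (1) with $\le$, and a *supersolution* if it satisfies (1) with $\ge$. At the initial time we require only continuity. A subsolution $w$ that starts below a supersolution $\tilde w$ stays below it. Indeed, at a positive maximum of $e^{-2t}(w-\tilde w)$ on a compact time interval we would have $\omega_w\le\omega_{\tilde w}$, and hence $2(w-\tilde w)\le\partial_t(w-\tilde w)\le w-\tilde w$, which is absurd.

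Let $F=\max|\hat f|$. For every real $\lambda$, the function $F+\lambda e^t$ is a subsolution and $-F+\lambda e^t$ is a supersolution. Therefore
$$e^{-t}(\min\phi_t-F)\ \text{ is nondecreasing},\qquad e^{-t}(\max\phi_t+F)\ \text{ is nonincreasing}. \tag{3}$$

Consider the Monge–Ampère energy and the mean of $u$:
$$E(t)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\phi\,\omega_\phi^j\wedge\omega_0^{n-j},\qquad a(t)=\int_Xu\,\mathrm{MA}(\phi).$$
Clearly $\min\phi_t\le E(t)\le\max\phi_t$. For any solution of (1), integration by parts gives
$$E'=a,\qquad a'=\int_X(\Delta u+u+u\Delta u)\,\mathrm{MA}(\phi)=a-Y. \tag{4}$$

Since $\Box(e^{-t}u)=0$, the function $e^{-t}u$ is bounded. Hence $\int_0^te^{-s}Y\,ds=a(0)-e^{-t}a(t)$ is bounded, and $c_0$ is finite. With the initial value (2) we have $u(0)=c_0-\hat f$, so
$$e^{-t}a(t)=\int_t^\infty e^{-s}Y(s)\,ds.$$
Thus $0\le a=o(e^t)$. It follows that $E$ is nondecreasing and $E=o(e^t)$. The first quantity in (3) therefore has limit at most $0$. Since $E(0)=c_0$, we conclude that
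$$\min\phi_t\le F,\qquad \max\phi_t\ge E(t)\ge c_0\qquad(t\ge0). \tag{5}$$

## 3. The uniform estimate

**Proposition 1.** *For every $q>1$ there are $T,C>0$ such that every solution of (1), with any initial value in $\mathcal H$, satisfies*
$$\min\phi_{s+T}\ge-e^T\log\|e^{-\phi_s}\|_q-C\qquad(s\ge0).$$

*Proof.* For $r>1$ put $N_r(t)=e^{-t}\log\|e^{-\phi_t}\|_r$ and $\tau_r=\log\frac r{r-1}$. We claim that
$$N_{2r}(t+\tau_r)\le N_r(t)+C\,\frac{\log 2r}{r-1}\qquad(t\ge0), \tag{6}$$
where $C$ depends only on $n$, $\alpha$ and $C_\alpha$.

Restarting the flow at time $t$ multiplies both values of $N$ by $e^t\ge1$, so it suffices to treat $t=0$. Adding $\lambda e^t$ to $\phi$ subtracts $\lambda$ from both values, so we may assume $N_r(0)=0$. By (A) there is $v\in\mathcal H$ with
$$\mathrm{MA}(v)=e^{-r\phi_0}\mu,\qquad\max v=0.$$
Let $\varepsilon=\alpha/(2r)$ and $b(t)=(r-1)(e^t-1)$. The function $b$ increases from $0$ to $1$ on $[0,\tau_r]$. On this interval define
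$$w=(1-b)\phi_0+\varepsilon b\,v+\kappa,\qquad \kappa(t)=ne^t\int_0^te^{-x}\log(\varepsilon b(x))\,dx .$$
Then $w_0=\phi_0$ and
$$\omega_w=(1-b)\omega_{\phi_0}+(1-\varepsilon)b\,\omega_0+\varepsilon b\,\omega_v\ge\varepsilon b\,\omega_v.$$
Using $b'-b=r-1$ and $v\le0$, we find for $t>0$
$$\dot w-w=-r\phi_0+\varepsilon(r-1)v+n\log(\varepsilon b)\le-r\phi_0+n\log(\varepsilon b)\le\log\frac{\mathrm{MA}(w)}\mu .$$
So $w$ is a subsolution, and $\phi_{\tau_r}\ge\varepsilon v+\kappa(\tau_r)$.

By (B), $\|e^{-\varepsilon v}\|_{2r}\le C_\alpha^{1/(2r)}$. Since $b'\ge r-1$, we also have
$$-e^{-\tau_r}\kappa(\tau_r)\le\frac n{r-1}\int_0^1|\log(\varepsilon b)|\,db=\frac{n\,(1+\log(2r/\alpha))}{r-1}.$$
These two bounds prove (6).

To finish, translate time so that $s=0$. Apply (6) successively with $r=r_j=2^jq$, $j\ge0$. Both $T=\sum_j\tau_{r_j}$ and $\sum_j\frac{\log2r_j}{r_j-1}$ are finite. With $t_j=\tau_{r_0}+\dots+\tau_{r_{j-1}}$ we obtain $N_{r_j}(t_j)\le N_q(0)+C$ for all $j$. Since $r_j\to\infty$ and $\phi_{t_j}\to\phi_T$ uniformly, the left side tends to $-e^{-T}\min\phi_T$. ∎

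**Corollary 2.** *Let $\phi$ have initial value (2), and let $p>1$. There is $T>0$ such that $\|e^{-\phi_s}\|_p\le K$ implies $|\phi|\le C(p,K)$ on $X\times[s+T,s+T+1]$.*

*Proof.* Fix $q\in(1,p)$ and define $\theta\in(0,1)$ by $\frac1q=\frac\theta\alpha+\frac{1-\theta}p$. Let $M=\max\phi_s$. Hölder's inequality and (B) give
$$\|e^{-\phi_s}\|_q\le\|e^{-\phi_s}\|_\alpha^\theta\,K^{1-\theta}\le Ce^{-\theta M}.$$
By Proposition 1 and (5),
$$F\ \ge\ \min\phi_{s+T}\ \ge\ e^T\theta M-C\ \ge\ e^T\theta c_0-C.$$
This bounds $\max\phi_s$ from above and $\min\phi_{s+T}$ from below. Now apply (3). ∎

## 4. Derivative estimates

The computations in this section are standard. They are the parabolic Schwarz lemma (see [SoT]) and Calabi's third-order identity, in the form given in [PSS]. We include them to show that no prior bound on $\dot\phi$ is needed.

**Lemma 3.** *Suppose a solution of (1) satisfies $|\phi|\le K$ on $X\times[s,s+1]$. Then on $X\times[s+\frac34,s+1]$ we have $g\ge c\hat g$, and all derivatives of $\phi$ are bounded. The constants depend only on $K$, $(X,\hat g)$ and the order of the derivative.*

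*Proof.* Take $s=0$ and put $\sigma=g^{j\bar k}\hat g_{j\bar k}$, so that $\Box\phi=u-n+\sigma$.

*Volume.* We have $\Box(tu-3\phi)\le(t-2)u+3n$. At a maximum of $tu-3\phi$, therefore, either $t=0$ or $u\le3n$. Hence $tu\le C$.

*Metric.* Let $\Psi=\Gamma-\hat\Gamma$ be the difference of the Christoffel symbols of $g$ and $\hat g$. Put $Q=g^{i\bar l}g^{j\bar m}\hat g_{k\bar r}\Psi_{ij}^k\overline{\Psi_{lm}^r}$. In $g$-normal coordinates at a point we have $\Psi=-\hat\Gamma$, and
$$\dot\sigma=R^{j\bar k}\hat g_{j\bar k}-\sigma,\qquad \Delta\sigma=R^{j\bar k}\hat g_{j\bar k}-\sum_{i,j}\hat R_{i\bar ij\bar j}+Q,\qquad \partial_i\sigma=-\sum_{j,k}\hat g_{k\bar j}\Psi_{ij}^k .$$
By Cauchy–Schwarz, $|\partial\sigma|^2\le\sigma Q$. If $\Lambda\ge0$ bounds the bisectional curvature of $\hat g$ from above, it follows that
$$\Box\sigma\le\Lambda\sigma^2-Q,\qquad\Box\log\sigma\le\Lambda\sigma. \tag{7}$$
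Equation (1) and the arithmetic–geometric mean inequality give $-u\le n\log\sigma+C$. With $A=\Lambda+1$ we get
$$\Box(t\log\sigma-A\phi)\le-\sigma+(1+An)\log\sigma+C\le C.$$
Hence $t\log\sigma\le C$. For $t\ge\frac14$ we now have $g\ge c\hat g$ and $\det g\le C\det\hat g$. Thus $c\hat g\le g\le C\hat g$ and $|u|\le C$ there.

*Third order.* We have $\dot\Psi_{ij}^k=-\nabla_iR_j{}^k$ and $\nabla_{\bar l}\Psi_{ij}^k=\hat R_{i\bar lj}{}^k-R_{i\bar lj}{}^k$. Write $\Delta=g^{m\bar l}\nabla_m\nabla_{\bar l}$ on tensors, and let $S=|\Psi|_g^2$. The Bianchi identity gives
$$\Box\Psi_{ij}^k=-g^{m\bar l}\nabla_m\hat R_{i\bar lj}{}^k .$$
Since $\nabla-\hat\nabla=\Psi$, this implies $|\Box\Psi|\le C(1+\sqrt S)$ for $t\ge\frac14$. Let $\mathcal R$ denote the action of the Ricci endomorphism on tensors, with sign $+$ on upper and $-$ on lower indices. Then
$$\begin{aligned}\dot S&=2\,\mathrm{Re}\langle\dot\Psi,\Psi\rangle-\langle\mathcal R\Psi,\Psi\rangle-S,\\ \Delta S&=2\,\mathrm{Re}\langle\Delta\Psi,\Psi\rangle-\langle\mathcal R\Psi,\Psi\rangle+|\nabla\Psi|^2+|\bar\nabla\Psi|^2 .\end{aligned}$$
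Subtracting gives $\Box S\le C(S+1)$, while (7) gives $\Box\sigma\le C-cS$. So $\Box\big((t-\frac14)S+A'\sigma\big)\le C$ for a large constant $A'$. Hence $S\le C$ for $t\ge\frac12$.

*Higher order.* For $t\ge\frac12$, the coefficients $\phi_{j\bar k}$ are uniformly Lipschitz in space, and $\phi$ is uniformly Lipschitz in time. Mollifying in space at a small scale $\delta$ gives
$$|\phi_{j\bar k}(x,t)-\phi_{j\bar k}(x,t')|\le C(\delta+\delta^{-2}|t-t'|).$$
Taking $\delta=|t-t'|^{1/3}$ shows that $g$ is uniformly Hölder in space and time. Each first coordinate derivative $D\phi$ is bounded, because $\phi$ and $\Delta_{\hat g}\phi$ are. It satisfies
$$\Box D\phi=D\phi+g^{j\bar k}D\hat g_{j\bar k}-D(\log\det\hat g+\hat f).$$
Repeated use of the interior Schauder estimates completes the proof. ∎

## 5. Proof of part (i)

Call a sequence $t_i\to\infty$ *good* if $\phi$ is bounded on $X\times[t_i-1,t_i]$, uniformly in $i$. By Corollary 2, a good sequence exists. In particular, the nondecreasing function $E$ has a finite limit.

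Let $(t_i)$ be any good sequence. By Lemma 3, a subsequence of the translates $\phi_{t_i+t}$ converges smoothly on $X\times[-\frac14,0]$ to a solution of (1). Along this limit solution $E$ is constant. By (4) it has $a=0$ and $Y=0$, so $u=0$. We have shown:

$(*)$ *Along a subsequence of any good sequence, $\phi_{t_i}$ converges in $C^\infty$ to some $\varphi\in\mathcal H$ with $\mathrm{MA}(\varphi)=e^{-\varphi}\mu$.*

This equation gives $\mathrm{Ric}\,\omega_\varphi=\omega_\varphi$, which proves the first assertion.

Now assume that $X$ has no nonzero holomorphic vector field. Fix a good sequence with $\phi_{t_i}\to\varphi$. The linearization of $v\mapsto\log(\mathrm{MA}(v)/\mu)+v$ at $\varphi$ is $\Delta_\varphi+1$. If $\Delta_\varphi\eta=-\eta$, the Bochner formula for $\omega_\varphi$ gives
$$\int|\bar\nabla\bar\nabla\eta|^2=\int(\Delta_\varphi\eta)^2-\int|\partial\eta|^2=0.$$
So the vector field $\nabla^{1,0}\eta$ is holomorphic and hence zero. Thus $\eta$ is constant, and $\eta=-\Delta_\varphi\eta=0$. The self-adjoint operator $\Delta_\varphi+1$ is therefore invertible. By the inverse function theorem, $\varphi$ is an isolated solution in $C^{2,1/2}(X)$.

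Suppose that $\phi_t\not\to\varphi$ in this norm. For any sufficiently small $\delta>0$ and all large $i$, there is a first time $s_i>t_i$ with $\|\phi_{s_i}-\varphi\|_{C^{2,1/2}}=\delta$. Since $\phi$ is uniformly bounded on $[t_i-1,s_i]$, the sequence $(s_i)$ is good. By $(*)$ there is a solution at distance exactly $\delta$ from $\varphi$, which contradicts isolation.

Thus $\phi_t\to\varphi$ in $C^{2,1/2}$, and Lemma 3 upgrades this to $C^\infty$. ∎

## 6. Proof of part (ii)

We need the following case of the semicontinuity theorem of [DK]. We prove it with one application of (C). For earlier $\bar\partial$ arguments of this kind, see [Ch, NW].

**Lemma 4.** *Let $\psi_j\in\mathcal H$ satisfy $\psi_j\le0$ and $\psi_j\to\psi$ in $L^1$. If $e^{-p\psi}$ is integrable and $0<q<p$, then $\sup_j\int_Xe^{-q\psi_j}d\mu<\infty$.*

*Proof.* Take a coordinate ball $B$ with $\omega_0=dd^c\rho$ near $\bar B$ and $\rho\le0$. Put $h_j=\rho+\psi_j$ and $h=\rho+\psi$. Since $X$ is compact, it suffices to bound $\int_{\frac12B}e^{-qh_j}$ for large $j$.

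Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $\ell>0$ set
$$\chi_j=\chi(h_j+\ell),\qquad\Phi_j=qh_j+(p-q)\log(e^{h_j}+e^{-\ell}),\qquad\delta_j=e^{p\ell}\,\mathrm{vol}\{z\in B:h_j\le-\ell\}.$$
The weight $\Phi_j$ is strictly plurisubharmonic, and $ph_j\le\Phi_j\le qh_j+(p-q)\log2$. The form $\bar\partial\chi_j$ is supported where $-\ell-1\le h_j\le-\ell$. On this set $e^{-\Phi_j}\le e^{p(\ell+1)}$ and
$$i\partial\bar\partial\Phi_j\ge(p-q)\frac{e^{h_j+\ell}}{(1+e^{h_j+\ell})^2}\,i\partial h_j\wedge\bar\partial h_j\ge c\,i\partial\chi_j\wedge\bar\partial\chi_j .$$
By (C) there is $\xi_j$ with $\bar\partial\xi_j=\bar\partial\chi_j$ and
$$\int_B|\xi_j|^2\le\int_B|\xi_j|^2e^{-qh_j}\le C\delta_j,$$
where $C$ is independent of $j$ and $\ell$. The holomorphic function $f_j=\chi_j-\xi_j$ therefore satisfies $\int_B|f_j-1|^2\le C\delta_j$.

Since $h_j\to h$ in measure,
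$$\limsup_j\delta_j\le e^{p\ell}\,\mathrm{vol}\{h\le1-\ell\}\le e^p\int_{\{h\le1-\ell\}}e^{-ph}.$$
The right side tends to $0$ as $\ell\to\infty$. By the mean value inequality, we can fix $\ell$ so that $|f_j|\ge\frac12$ on $\frac12B$ for all large $j$. Then
$$\frac14\int_{\frac12B}e^{-qh_j}\le2\int_B(\chi_j^2+|\xi_j|^2)e^{-qh_j}\le2e^{q(\ell+1)}\mathrm{vol}(B)+C\delta_j,$$
which is bounded. ∎

Assume now that $X$ has no Kähler–Einstein metric. Limit points of $\psi_t$ exist by (B). Let $\psi=\lim\psi_{t_j}$, with $t_j\to\infty$, be any one of them, and let $p>1$.

If $\mathcal J(p\psi)=\mathcal O_X$, then $e^{-p\psi}$ is integrable. For $1<q<p$, Lemma 4 and (5) give
$$\int_Xe^{-q\phi_{t_j}}d\mu\le e^{-qc_0}\int_Xe^{-q\psi_{t_j}}d\mu\le C.$$
Part (i) then yields a Kähler–Einstein metric, a contradiction. So $\mathcal J(p\psi)\ne\mathcal O_X$.

Let $H$ be a smooth metric on $K_X^{-1}$ with curvature $\omega_0$. The metric $H^{[p]+1}e^{-p\psi}$ on $L=K_X^{-[p]-1}$ has curvature at least $([p]+1-p)\,\omega_0>0$. By (D), $\mathcal J(p\psi)$ is nonzero and coherent, and the stated cohomology groups vanish.

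Finally, if $\hat g$ is $G$-invariant, then so is $\phi_t$, by uniqueness for (1). Hence so are $\psi$, $\mathcal J(p\psi)$ and its subscheme. This completes the proof of the Theorem. ∎

## 7. A complement

This section is not needed for the Theorem. It justifies the normalization in (ii) and recovers Rubinstein's range of exponents [R] with the same tools.

**Proposition 5.** *If $X$ has no Kähler–Einstein metric, then $\|\phi_t\|_1\to\infty$, so the unnormalized potentials have no $L^1$ limit point as $t\to\infty$. Moreover, (ii) holds for all $p>n/(n+1)$.*

*Proof.* Let $I(t)=-\int_X\psi_t\,\mathrm{MA}(\phi_t)\ge0$ and $\varepsilon=\alpha/2$. By (A), solve
$$\mathrm{MA}(v)=\frac{1-\psi_t}{1+I}\,\mathrm{MA}(\phi_t),\qquad\max v=0.$$
At a minimum point of $\psi_t-\varepsilon v$ we have $\omega_{\phi_t}\ge\varepsilon\omega_v$, so $1-\psi_t\le\varepsilon^{-n}(1+I)$ there. Hence $\psi_t\ge\varepsilon v-\varepsilon^{-n}(1+I)$ everywhere. By (B) and (5), $\|e^{-\phi_t}\|_2$ is bounded in terms of $I(t)$. Part (i) therefore forces $I(t)\to\infty$.

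The definition of $E$ gives $\max\phi_t-E\ge I/(n+1)$. Since $E\ge c_0$, we get $\max\phi_t\to\infty$. As $\psi_t$ is bounded in $L^1$, the first claim follows.

By (4), $a-E$ is nonincreasing. Thus
$$\int_X\log\frac{\mathrm{MA}(\phi_t)}\mu\,\mathrm{MA}(\phi_t)=a-\max\phi_t+I\le\frac n{n+1}I+C.$$
As in [T], Jensen's inequality with respect to $\mathrm{MA}(\phi_t)$ now gives, for every $q>n/(n+1)$,
$$\log\int_Xe^{-q\psi_t}d\mu\ge\Big(q-\frac n{n+1}\Big)I(t)-C\longrightarrow\infty.$$
By Lemma 4, $e^{-p\psi}$ is not integrable for any limit point $\psi$ and any $p>n/(n+1)$. The rest of §6 applies unchanged. ∎

## References

- [C] H.-D. Cao, *Deformation of Kähler metrics to Kähler–Einstein metrics on compact Kähler manifolds*, Invent. Math. 81 (1985).
- [Ch] B.-Y. Chen, *Parameter dependence of the Bergman kernels*, arXiv:1506.01146.
- [CC] X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (I): A priori estimates*, J. Amer. Math. Soc. 34 (2021).
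- [CT] X. Chen, G. Tian, *Ricci flow on Kähler–Einstein surfaces*, Invent. Math. 147 (2002).
- [D] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.
- [DK] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001).
- [GL] V. Guedj, C. H. Lu, *Uniform estimates: from Yau to Kołodziej*, arXiv:2502.02313.
- [GZ] V. Guedj, A. Zeriahi, *Regularizing properties of the twisted Kähler–Ricci flow*, J. Reine Angew. Math. 729 (2017); arXiv:1306.4089.
- [GPT] B. Guo, D. H. Phong, F. Tong, *On $L^\infty$ estimates for complex Monge–Ampère equations*, Ann. of Math. 198 (2023).
- [H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
- [JS] W. Jian, Y. Shi, *$L^\infty$ estimates for Kähler–Ricci flow on Kähler–Einstein Fano manifolds: a new derivation*, arXiv:2305.09421.
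- [JST] W. Jian, J. Song, G. Tian, *A new proof of Perelman's scalar curvature and diameter estimates for the Kähler–Ricci flow on Fano manifolds*, arXiv:2310.07943.
- [Kl] N. Klemyatin, *A priori estimates for parabolic Monge–Ampère equations on Fano manifolds*, arXiv:2612.05726.
- [Ko] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).
- [N] A. M. Nadel, *Multiplier ideal sheaves and Kähler–Einstein metrics of positive scalar curvature*, Ann. of Math. 132 (1990).
- [NW] T. T. H. Nguyen, X. Wang, *A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa–Takegoshi extension theorem*, arXiv:2111.08422.
- [PSS] D. H. Phong, N. Sesum, J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007); arXiv:math/0611794.
- [R] Y. A. Rubinstein, *On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow*, Trans. Amer. Math. Soc. 361 (2009); arXiv:0708.1590.
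- [SeT] N. Sesum, G. Tian, *Bounding scalar curvature and diameter along the Kähler Ricci flow (after Perelman)*, J. Inst. Math. Jussieu 7 (2008).
- [SoT] J. Song, G. Tian, *The Kähler–Ricci flow on surfaces of positive Kodaira dimension*, Invent. Math. 170 (2007).
- [T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).
- [Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
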